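\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ppt}{ppt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\minroot}{minroot}

\title{Sharp Bounds for Principal Pivoting and Principal CUR Decompositions via Interlacing Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies CUR decompositions that select the same set of rows and columns. We consider matrices whose numerical range lies in a closed half-plane with the origin on its boundary. This class contains all Hermitian, skew-symmetric, accretive and dissipative matrices. We prove that every such $n\times n$ matrix has a principal pivot transform of spectral norm at most $\cot(\pi/4n)$. For every $n$, this value is attained by a real accretive matrix and by a Hermitian matrix. The result follows from a sharp weighted theorem on selecting one row from each of $n$ pairs. The key step is an expansion of the expected polynomial of an interlacing family as a cosine sum with nonnegative coefficients. As applications, we show that every $n\times n$ contraction lies within distance $2\cos(\pi/4n)$ of a diagonal sign matrix, and that adding a suitable diagonal sign matrix to a Hermitian matrix makes its least singular value at least $\sin(\pi/2n)$. Both values are best possible. Finally, we show that $2k$ principal pivots give an error bounded by a constant times the nuclear norm of the rank-$k$ tail, and that this bound is optimal up to the constant, even in the spectral norm.
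\end{abstract}

\tableofcontents

\section{Introduction}

Interlacing families, due to Marcus, Spielman and Srivastava \cite{MSS1,MSS2}, turn a bound on a root of an expected polynomial into an existence theorem. Cai, Xu and Xu \cite{CXX} recently used them to bound the spectral norm of the CUR residual $A-A_{:,W}(A_{S,W})^{-1}A_{S,:}$.

The main question about such bounds is whether they are optimal. For unrestricted selection, this leads to a conjecture of Goreinov, Tyrtyshnikov and Zamarashkin \cite{GTZ}: every real $n\times k$ matrix with orthonormal columns should have a $k\times k$ submatrix whose inverse has norm at most $\sqrt n$. The known general bounds are of order $\sqrt{k(n-k)}$. We do not settle this conjecture. We solve the corresponding problem for \emph{principal} selection, where $S=W$. Here we find the exact constant in every dimension. It grows linearly in $n$, and the interlacing method attains it with no loss.

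\subsection{Principal CUR decompositions}

Let $[n]:=\{1,\ldots,n\}$. For $A\in\C^{n\times n}$, the submatrix with rows in $S$ and columns in $W$ is $A_{S,W}$, and a colon stands for $[n]$. We call $S\subset[n]$ a \emph{pivot set} of $A$ if $A_{S,S}$ is invertible. The empty set is a pivot set. The residual of the principal CUR decomposition is
\[
R_S(A):=A-A_{:,S}(A_{S,S})^{-1}A_{S,:}.
\]
For Hermitian $A$, this is the error of the column Nystr\"om approximation. With the indices of $S$ listed first, the \emph{principal pivot transform} \cite{Tsa} is
\begin{equation}\label{eq:ppt}
\ppt(A,S):=\begin{pmatrix}
(A_{S,S})^{-1}&-(A_{S,S})^{-1}A_{S,S^c}\\
A_{S^c,S}(A_{S,S})^{-1}&R_S(A)_{S^c,S^c}
\end{pmatrix}.
\end{equation}
Its blocks are the middle matrix of the decomposition, the two matrices of interpolation coefficients, and the nonzero block of the residual. Hence its norm controls both the accuracy and the stability of the decomposition.

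Some hypothesis on $A$ is necessary, because a strictly triangular matrix has no nonempty pivot set. We call $A$ \emph{accretive} if $A+A^*\succeq0$, and a \emph{half-plane matrix} if $\omega A$ is accretive for some $\omega\in\C$ with $|\omega|=1$. Every Hermitian matrix, definite or not, is a half-plane matrix.

\begin{problem}{\rm (Principal pivoting problem)}\label{pr1}
Find the least number $\gamma_n$ such that every half-plane matrix $A\in\C^{n\times n}$ has a pivot set $S$ with $\|\ppt(A,S)\|_2\le\gamma_n$.
\end{problem}

\begin{problem}{\rm (Principal CUR problem)}\label{pr2}
Given a half-plane matrix $A$ and an integer $m$, bound the minimum of $\|R_S(A)\|_2$ over pivot sets with $|S|\le m$ in terms of the singular values of $A$.
\end{problem}

Problem \ref{pr1} is a row selection problem. For $X,Y\in\C^{n\times n}$ and $S\subset[n]$, let $(X^S,Y^S)$ be the pair obtained by exchanging the $i$-th rows of $X$ and $Y$ for every $i\in S$. Thus $X^S$ selects one row from each of $n$ pairs of rows. If $(X,Y)=(I,A)$, block multiplication gives
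\begin{equation}\label{eq:graph}
\det[X^S]=\det[A_{S,S}]\qquad\text{and}\qquad Y^S(X^S)^{-1}=\ppt(A,S).
\end{equation}

\subsection{Our contributions}

For $\eps\in\{\pm1\}^n$, we call $D_\eps:=\diag(\eps_1,\ldots,\eps_n)$ a \emph{sign matrix}.

\begin{definition}\label{def:adm}
For $X,Y\in\C^{n\times n}$ and $\eps\in\{\pm1\}^n$, define the real number
\[
c(\eps;X,Y):=\det[D_\eps]\cdot\det[X^*D_\eps X+Y^*D_\eps Y].
\]
The pair $(X,Y)$ is \emph{admissible} if $X^*X+Y^*Y\succ0$ and $c(\eps;X,Y)\ge0$ for all $\eps$.
\end{definition}

Lemma \ref{lem:adm} shows that $(I,A)$ is admissible whenever $A$ is a half-plane matrix or a contraction.

\subsubsection{Paired row selection and principal pivoting}

Our main result is the following.

\begin{theorem}\label{th:pair}
Let $t_1,\ldots,t_n>0$ and $T=\diag(t_1,\ldots,t_n)$. Assume that
\begin{equation}\label{eq:angle}
\sum_{i=1}^n\arctan t_i\le\frac\pi4 .
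\end{equation}
Then for every admissible pair $(X,Y)$ there is a set $S\subset[n]$ such that $X^S$ is invertible and
\begin{equation}\label{eq:main}
\|T^{1/2}\,Y^S(X^S)^{-1}\,T^{1/2}\|_2\le1 .
\end{equation}
Conversely, whenever \eqref{eq:angle} fails, there is a real admissible pair for which no set $S$ satisfies \eqref{eq:main}.
\end{theorem}

\begin{remark}
Suppose that the $2n\times n$ matrix with blocks $X$ and $Y$ has orthonormal columns. With equal weights, \eqref{eq:main} becomes $\sigma_{\min}(X^S)\ge\sin(\pi/4n)$. This is the paired analogue of the bound $1/\sqrt n$ conjectured in \cite{GTZ}.
\end{remark}

The next theorem solves Problem \ref{pr1}.

\begin{theorem}\label{th:ppt}
Every half-plane matrix $A\in\C^{n\times n}$ has a pivot set $S$ with
\begin{equation}\label{eq:cot}
\|\ppt(A,S)\|_2\le\cot\frac{\pi}{4n}.
\end{equation}
For every $n$, there are a real accretive matrix and a complex Hermitian matrix for which equality holds for all $S\subset[n]$. Hence $\gamma_n=\cot(\pi/4n)$.
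\end{theorem}

\begin{remark}
Applying Theorem \ref{th:ppt} to $A/\lambda$ gives a rank-revealing decomposition at any threshold $\lambda>0$. Namely, there is a pivot set $S$ such that $\|R_S(A)\|_2\le\gamma_n\lambda$, $\|(A_{S,S})^{-1}\|_2\le\gamma_n/\lambda$, and both off-diagonal blocks in \eqref{eq:ppt} have norm at most $\gamma_n$.
\end{remark}

\subsubsection{Perturbation by sign matrices}

Every square matrix can be made invertible by adding a sign matrix (see \cite{Kah,Gal}). Theorem \ref{th:pair} yields sharp quantitative forms of this fact.

\begin{theorem}\label{th:sign}
Let $n\ge1$.
\begin{enumerate}[\rm (i)]
\item For every $Q\in\C^{n\times n}$ with $\|Q\|_2\le1$, there is a sign matrix $D$ with
\[
\|Q-D\|_2\le2\cos\frac{\pi}{4n}.
\]
This value is best possible for unitary matrices. It is therefore the covering radius of the sign matrices in the unitary group $U(n)$.
\item For every half-plane matrix $A\in\C^{n\times n}$, there is a sign matrix $D$ with
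\[
\sigma_{\min}(A+D)\ge\sin\frac{\pi}{2n}.
\]
This value is best possible for Hermitian matrices.
\end{enumerate}
\end{theorem}

\begin{remark}
No polynomial bound holds in {\rm(ii)} for arbitrary $A$. If $A$ is $\rho>1$ times the nilpotent Jordan block, then $\sigma_{\min}(A+D)\le\rho^{1-n}$ for every sign matrix $D$.
\end{remark}

\subsubsection{The principal CUR problem}

We now prescribe the number of pivots. Let $A_k$ be the rank-$k$ truncation of the singular value decomposition of $A$, and let $\|\cdot\|_*$ be the nuclear norm.

\begin{theorem}\label{th:cur}
Let $1\le k\le m$.
\begin{enumerate}[\rm (i)]
\item Every half-plane matrix $A$ has a pivot set $S$ with $|S|\le m$ and
\[
\|R_S(A)\|_2\le\|R_S(A)\|_F\le2e\Big(\frac{m+1}{m+1-k}\Big)^2\|A-A_k\|_* .
\]
\item There are a real accretive matrix and a complex Hermitian matrix, both nonsingular of order $2m$, for which every $S$ with $|S|\le m$ satisfies
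\[
\|R_S(A)\|_2\ge\frac{\pi}{4\ln(2m/k)}\,\|A-A_k\|_* .
\]
\item For $\alpha\ge1$, let $E_m(\alpha)$ be the supremum of $\min_{|S|\le m}\|R_S(A)\|_2$ over half-plane matrices of all orders with $\sigma_j(A)\le j^{-\alpha}$ for all $j$. Then $E_m(\alpha)=\Theta(m^{1-\alpha})$, with constants depending only on $\alpha$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $m=2k$, the best factor in front of $\|A-A_k\|_*$ lies between $1/2$ and $22$. By {\rm(iii)}, even the best pivots can lose a factor of order $m$ against the truncated singular value decomposition. We do not claim that {\rm(i)} is optimal when $m/k$ tends to $1$ or to infinity.
\end{remark}

\subsection{Comparison with previous work}

\subsubsection{Principal pivoting}

The closest earlier result is due to Mehrmann and Poloni \cite{MP}, in their work on permuted graph bases of Lagrangian subspaces. By maximizing a determinant, they showed that every Hermitian matrix has a principal pivot transform whose entries have modulus at most $\sqrt2$. This gives the norm bound $\sqrt2\,n$. The same idea gives $2n$ for half-plane matrices (Lemma \ref{lem:maxvol}). So a linear upper bound was already available, and what is new in Theorems \ref{th:pair} and \ref{th:ppt} is the exact threshold, for all dimensions and all weights.

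Maximizing the determinant does not reach this threshold. Consider the symmetric $3\times3$ matrix with diagonal entries $0.99$ and off-diagonal entries $0.99\sqrt2$. Its nonempty principal minors have modulus less than $1$, so the unique maximizer is $S=\emptyset$. But its norm is $0.99(1+2\sqrt2)>2+\sqrt3=\cot(\pi/12)$.

For real orthogonal $Q$, Kahan \cite{Kah} asked whether some sign matrix $D$ makes all entries of the Cayley transform of $DQ$ at most $1$ in modulus. O'Dorney \cite{OD} proved that it does, and Biborski \cite{Bib} recently gave a construction with an exponential norm bound. With Pick's classical eigenvalue inequality for skew-symmetric matrices, O'Dorney's theorem gives the norm bound $\cot(\pi/2n)$ in this special case. Theorem \ref{th:pair} applies to all real or complex contractions.

\subsubsection{CUR decompositions and interlacing families}

The bounds in \cite{CXX} allow different row and column sets, and do not apply when $S=W$ is required. The survey \cite[Section 12.7]{EKN} points out that the standard existence theorem for CUR decompositions has the same limitation for symmetric indefinite matrices. The method in \cite{CNNP} avoids it by changing the middle matrix. Theorem \ref{th:cur} keeps the middle matrix $(A_{S,S})^{-1}$. Its upper bound uses a weighted form of the determinant maximization in \cite{MP}, together with an estimate for the size of the maximizing set.

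The family used for Theorem \ref{th:pair} comes from independent choices of rank-one matrices, as in \cite{MSS2}. The new step is Proposition \ref{prop:cos}, which replaces the barrier method and locates the smallest root without loss.

The conjecture of \cite{GTZ} is known for $k=2$ \cite{SP,Sun} and for $n\le7$ \cite{Loc}, and its complex version is false (see \cite[Section 1]{Sun}). Our upper bounds hold for real symmetric matrices, but we do not determine the best constant for that subclass. Indeed, Problem \ref{pr1} for the real matrices $\left(\begin{smallmatrix}0&M\\M^T&0\end{smallmatrix}\right)$ is the problem of \cite{GTZ}.

\section{Preliminaries}

\subsection{Notations}

We write $\ii=\sqrt{-1}$ and $\mathbf 1=(1,\ldots,1)^T$. Singular values are listed in decreasing order, and the empty determinant equals $1$. For a vector $u$ and a set $B\subset[n]$, we put $u^B:=\prod_{i\in B}u_i$, and $1/u$ is the entrywise reciprocal. The sign matrix with entries $-1$ on $S$ and $+1$ elsewhere is denoted by $D_S$.

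\subsection{Linear algebra}

Exchanging rows commutes with multiplication on the right. Hence $Y^S(X^S)^{-1}$ does not change when $(X,Y)$ is replaced by $(XZ,YZ)$ with $Z$ invertible. Also, if $|\omega|=1$, then \eqref{eq:ppt} shows that $\ppt(\omega A,S)$ differs from $\ppt(A,S)$ by unitary diagonal factors on the left and on the right.

\begin{lemma}\label{lem:adm}
If $M$ is a contraction or a half-plane matrix, then the pairs $(I,M)$, $(I+M,I-M)$ and $(M+I,M-I)$ are admissible.
\end{lemma}

\begin{proof}
Consider replacing $(X,Y)$ by $(X,\omega Y)$ with $|\omega|=1$, by $(X+Y,X-Y)$, or by $(XZ,YZ)$ with $Z$ invertible. These operations multiply every $c(\eps;X,Y)$ by $1$, $2^n$ and $|\det Z|^2$, respectively. So they preserve admissibility, and it suffices to treat $(I,M)$.

Let $\|M\|_2\le1$ and $D=D_\eps$. The function
\[
r\mapsto\det[D]\cdot\det[D+rM^*DM]=\det[I+rDM^*DM]
\]
is real for real $r$, equals $1$ at $r=0$, and has no zero in $[0,1)$. Its value at $r=1$ is $c(\eps;I,M)$, which is therefore nonnegative.

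If $M$ is accretive, then $I+M$ is invertible and $\|(I-M)x\|\le\|(I+M)x\|$ for all $x$. Thus $Q=(I-M)(I+M)^{-1}$ is a contraction, and
\begin{equation}\label{eq:cayley}
(I+Q,\ I-Q)=(Z,\ MZ),\qquad Z=2(I+M)^{-1}.
\end{equation}
Hence $(I,M)$ is admissible. A rotation of $M$ gives the general half-plane case.
\end{proof}

The next lemma extends the argument of \cite{MP} to accretive matrices. It is needed only for Theorem \ref{th:cur}.

\begin{lemma}\label{lem:maxvol}
Let $A$ be accretive, and let $S$ maximize $|\det[A_{S,S}]|$ over all subsets of $[n]$. Then $K=\ppt(A,S)$ is accretive, all its principal minors have modulus at most $1$, and $|K_{ij}|^2+|K_{ji}|^2\le8$ for all $i,j$.
\end{lemma}

\begin{proof}
Take $(X,Y)=(I,A)$. The maximum is at least $1$, so $X^S$ is invertible. Exchanging rows does not change $X^*Y+Y^*X$. Therefore $(X^S)^*(K+K^*)X^S=A+A^*\succeq0$.

For $W\subset[n]$, the matrix $X^{S\triangle W}(X^S)^{-1}$ has the rows of $K$ on $W$ and the rows of $I$ elsewhere. By \eqref{eq:graph},
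\[
|\det[K_{W,W}]|=\frac{|\det[A_{S\triangle W,S\triangle W}]|}{|\det[A_{S,S}]|}\le1.
\]
In particular, $|K_{ii}|\le1$ and $|K_{ij}K_{ji}|\le2$. Since $K+K^*\succeq0$, we also have $|K_{ij}+\overline{K_{ji}}|\le2$. It follows that
\[
|K_{ij}|^2+|K_{ji}|^2=|K_{ij}+\overline{K_{ji}}|^2-2\,\mathrm{Re}(K_{ij}K_{ji})\le8.\qedhere
\]
\end{proof}

\subsection{Real stability and interlacing}

A real polynomial is \emph{real stable} if it has no zero at which all variables have positive imaginary part. We use the following two known results.

\begin{lemma}{\rm\cite[Theorem 4.20]{BBL}}\label{lem:sym}
Let $f$ be a multiaffine real stable polynomial with nonnegative coefficients, and let $\tilde f$ be obtained from $f$ by exchanging two variables. Then $\lambda f+(1-\lambda)\tilde f$ is real stable for every $\lambda\in[0,1]$.
\end{lemma}

\begin{lemma}{\rm(see \cite[Section 4]{MSS1} and \cite[Lemmas 3.1 and 3.2]{CXX})}\label{lem:int}
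Let $f$ and $g$ be real univariate polynomials of the same degree with positive leading coefficients. If every convex combination of $f$ and $g$ is real-rooted, then
\[
\max\{\minroot f,\ \minroot g\}\ge\minroot\,(f+g).
\]
\end{lemma}

\section{Properties of the expected polynomial}\label{sec:exp}

In this section we fix $X,Y\in\C^{n\times n}$ with $X^*X+Y^*Y\succ0$, and we write $c(\eps)=c(\eps;X,Y)$. For $S\subset[n]$, define
\[
P_S(u,v):=\det\big[(X^S)^*\diag(u)X^S+(Y^S)^*\diag(v)Y^S\big],\qquad u,v\in\C^n.
\]
Then $P_S$ is obtained from $P_\emptyset$ by exchanging $u_i$ and $v_i$ for each $i\in S$. The Cauchy--Binet formula gives
\begin{equation}\label{eq:cb}
P_\emptyset(u,v)=\sum_{|U|+|W|=n}w_{U,W}\,u^Uv^W,\qquad
w_{U,W}:=\left|\det\begin{bmatrix}X_{U,:}\\Y_{W,:}\end{bmatrix}\right|^2 .
\end{equation}
So $P_\emptyset$ is multiaffine and homogeneous of degree $n$, with nonnegative coefficients. It is also real stable. Indeed, if all $u_i$ and $v_i$ have positive imaginary part, then the matrix in the determinant has positive definite imaginary part, and is therefore invertible.

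The following identity is the core of the paper.

\begin{prop}\label{prop:cos}
Let $\theta_1,\ldots,\theta_n\in(0,\pi)$ and $\tau_i=\tan(\theta_i/2)$. Then
\begin{equation}\label{eq:cos}
\sum_{S\subset[n]}P_S(1/\tau,-\tau)
=\frac{1}{\prod_{i=1}^n\sin\theta_i}\sum_{\eps\in\{\pm1\}^n}c(\eps)\cos\Big(\sum_{i=1}^n\eps_i\theta_i\Big).
\end{equation}
\end{prop}

\begin{proof}
Fix a monomial $u^Uv^W$ in \eqref{eq:cb}, and sum its images under all $2^n$ exchanges. The result is a product over $i\in[n]$. At $(u,v)=(1/\tau,-\tau)$, the $i$-th factor equals
\[
\begin{cases}
u_i+v_i=2\cot\theta_i&\text{if } i\in U\triangle W,\\
2u_iv_i=-2&\text{if } i\in U\cap W,\\
2&\text{if } i\notin U\cup W.
\end{cases}
\]
Let $B=B(U,W):=[n]\setminus(U\triangle W)$. Since $|U|+|W|=n$, we have $|B|=2|U\cap W|$, and so $(-1)^{|U\cap W|}=\ii^{|B|}$. After multiplication by $\prod_i\sin\theta_i$, the product becomes
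\[
2^n\prod_{i\notin B}\cos\theta_i\prod_{i\in B}(\ii\sin\theta_i)
=\sum_{\eps\in\{\pm1\}^n}\eps^B\exp\Big(\ii\sum_i\eps_i\theta_i\Big).
\]
On the other hand, Definition \ref{def:adm} and \eqref{eq:cb} give
\[
c(\eps)=\eps^{[n]}P_\emptyset(\eps,\eps)=\sum_{|U|+|W|=n}w_{U,W}\,\eps^{B(U,W)}.
\]
Summing over the monomials with weights $w_{U,W}$ and taking real parts, we obtain \eqref{eq:cos}.
\end{proof}

Now fix positive weights $t=(t_1,\ldots,t_n)$ and let $T=\diag(t)$. Define
\[
G_S:=(X^S)^*T^{-1}X^S,\qquad H_S:=(Y^S)^*TY^S,
\]
and
\begin{equation}\label{eq:q}
q_S(z):=\det[z(G_S+H_S)-G_S]=P_S\big((z-1)/t,\ zt\big).
\end{equation}
Since $G_S+H_S\succ0$, each $q_S$ has degree $n$ and a positive leading coefficient. We call $q:=\sum_{S\subset[n]}q_S$ the expected polynomial.

\begin{remark}
The polynomials $\det[xG_S+H_S]$ drop in degree when $X^S$ is singular, as do the generalized interlacing families of \cite{CXX}. The substitution $x=(z-1)/z$ moves the missing roots to $z=0$, so the classical Lemma \ref{lem:int} is enough here.
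\end{remark}

\begin{prop}\label{prop:root}
If $(X,Y)$ is admissible and \eqref{eq:angle} holds, then $q$ has no root in $(-\infty,1/2)$.
\end{prop}

\begin{proof}
We show that $(-1)^nq(z)>0$ on this interval. For $z<0$, each term $(-1)^nq_S(z)=\det[(1-z)G_S-zH_S]$ is positive.

For $0<z<1/2$, put
\[
s=\sqrt{z/(1-z)}\in(0,1),\qquad\tau_i=st_i,\qquad\theta_i=2\arctan\tau_i .
\]
Then $((1-z)/t,-zt)=\sqrt{z(1-z)}\,(1/\tau,-\tau)$. By homogeneity and Proposition \ref{prop:cos},
\begin{equation}\label{eq:qcos}
(-1)^nq(z)=\prod_{i=1}^n\frac{\sqrt{z(1-z)}}{\sin\theta_i}\cdot\sum_\eps c(\eps)\cos\Big(\sum_i\eps_i\theta_i\Big).
\end{equation}
By \eqref{eq:angle} we have $\sum_i\theta_i<\pi/2$, so every cosine is positive. Moreover, $c(\eps)\ge0$ for all $\eps$, and $c(\mathbf 1)>0$. Hence \eqref{eq:qcos} is positive.

Finally, letting $z\to0^+$ in \eqref{eq:qcos} gives $(-1)^nq(0)=\prod_i(2t_i)^{-1}\sum_\eps c(\eps)>0$.
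\end{proof}

\section{Principal pivoting: Proof of Theorem \ref{th:pair} and Theorem \ref{th:ppt}}

\subsection{The interlacing family}

We keep the notation of Section \ref{sec:exp}.

\begin{lemma}\label{lem:family}
The polynomial $q$ is real-rooted, and $\minroot q_S\ge\minroot q$ for some $S\subset[n]$.
\end{lemma}

\begin{proof}
For $p\in[0,1]^n$, consider
\[
P^{(p)}:=\sum_{S\subset[n]}\ \prod_{i\in S}p_i\prod_{i\notin S}(1-p_i)\cdot P_S .
\]
It is obtained from $P_\emptyset$ by $n$ applications of Lemma \ref{lem:sym}, so it is real stable. If $\mathrm{Im}\,z>0$, then all $(z-1)/t_i$ and $zt_i$ have positive imaginary part. Hence the real polynomial
\[
q^{(p)}(z):=P^{(p)}\big((z-1)/t,\ zt\big)
\]
is real-rooted. As a convex combination of the $q_S$, it has degree $n$ and a positive leading coefficient.

Start from $p=(\frac12,\ldots,\frac12)$, where $q^{(p)}=2^{-n}q$. Since $q^{(p)}$ is affine in each $p_i$, Lemma \ref{lem:int} allows us to replace $p_i=\frac12$ by $0$ or $1$ without decreasing the smallest root. After $n$ such steps, $q^{(p)}$ is one of the $q_S$.
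\end{proof}

\subsection{The extremal matrices}

For $\zeta\in\{1,-\ii\}$, define $V_n(\zeta)\in\C^{n\times n}$ by
\[
V_n(\zeta)_{ij}:=\zeta+\mathrm{sgn}(j-i).
\]
Its Hermitian part is $(\mathrm{Re}\,\zeta)\mathbf 1\mathbf 1^T$, so it is accretive. The real matrix $V_n(1)$ has ones on the diagonal and twos above it, and is a discretization of the classical Volterra operator. The matrix $\ii V_n(-\ii)$ is Hermitian.

\begin{lemma}\label{lem:ext}
Let $V=V_n(\zeta)$ with $\zeta\in\{1,-\ii\}$.
\begin{enumerate}[\rm (i)]
\item Every $S\subset[n]$ is a pivot set of $V$, and $\ppt(V,S)$ equals $DVD$ or $D\overline VD$ for some sign matrix $D$.
\item Let $\theta_i\in(0,\pi)$ satisfy $\cos(\sum_i\theta_i)=0$, and let $T=\diag(\tan(\theta_i/2))$. Then $1$ is a singular value of $T^{1/2}VT^{1/2}$.
\item We have $\sigma_j(V)=\cot\frac{(2j-1)\pi}{4n}$ for $j\in[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
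Let $\xi=(1-\zeta)/(1+\zeta)\in\{0,\ii\}$ and
\begin{equation}\label{eq:shift}
Q:=\xi\,e_ne_1^T-\sum_{j=1}^{n-1}e_je_{j+1}^T .
\end{equation}
For $j<n$, row $j$ of $V$ minus row $j+1$ of $V$ equals $(e_j+e_{j+1})^T$. The last row of $I-V$ is $(1-\zeta)\mathbf 1^T$, and the first row of $I+V$ is $(1+\zeta)\mathbf 1^T$. These relations say that $I-V=Q(I+V)$.

Take $(X,Y)=(I+Q,I-Q)$. By \eqref{eq:cayley}, $X$ is invertible and $Y=VX$. Also,
\[
X^S=I+D_SQ,\qquad Y^S=I-D_SQ.
\]

(i) Define a sign matrix $D$ by $D_{11}=1$ and $D_{j+1,j+1}=(D_S)_{jj}D_{jj}$. Then $DD_SQD$ has the form \eqref{eq:shift}, with $\xi$ replaced by $\pm\xi$. Since $-\xi=\overline\xi$, it follows that
\begin{equation}\label{eq:similar}
(X^S,Y^S)=(DXD,\ DYD)\qquad\text{or}\qquad(X^S,Y^S)=(D\overline XD,\ D\overline YD).
\end{equation}
Together with \eqref{eq:graph}, this proves (i).

(ii) We have $Q^*D_\eps Q=\diag(|\xi|^2\eps_n,\eps_1,\ldots,\eps_{n-1})$. Hence
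\[
c(\eps;X,Y)=2^n\det[I+D_\eps Q^*D_\eps Q]=2^n(1+|\xi|^2\eps_1\eps_n)\prod_{j=1}^{n-1}(1+\eps_j\eps_{j+1}),
\]
which vanishes unless $\eps=\pm\mathbf 1$. So the right-hand side of \eqref{eq:cos} is zero. By \eqref{eq:similar}, all terms on its left-hand side are equal. Therefore
\[
0=P_\emptyset(1/\tau,-\tau)=|\det X|^2\cdot\det[T^{-1}-V^*TV],
\]
which gives (ii).

(iii) For each $j\in[n]$, apply (ii) with all $\theta_i$ equal to $(2j-1)\pi/(2n)$. This produces $n$ distinct singular values of $V$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{th:pair}]
By Proposition \ref{prop:root} and Lemma \ref{lem:family}, some $S$ satisfies $\minroot q_S\ge1/2$. By \eqref{eq:q}, the roots of $q_S$ are the eigenvalues of
\[
(G_S+H_S)^{-1/2}\,G_S\,(G_S+H_S)^{-1/2}.
\]
Hence $G_S\succeq\frac12(G_S+H_S)\succ0$. So $X^S$ is invertible and $H_S\preceq G_S$, that is,
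\[
\|T^{1/2}Y^Sx\|\le\|T^{-1/2}X^Sx\|\qquad\text{for all }x\in\C^n.
\]
This is \eqref{eq:main}.

If \eqref{eq:angle} fails, choose $s\in(0,1)$ with $\sum_i\arctan(st_i)=\pi/4$. Let $V=V_n(1)$. The real pair $(I,V)$ is admissible by Lemma \ref{lem:adm}. By Lemma \ref{lem:ext} (i) and (ii), every $S$ satisfies
\[
\|T^{1/2}\ppt(V,S)T^{1/2}\|_2=\|T^{1/2}VT^{1/2}\|_2\ge1/s>1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ppt}]
Apply Theorem \ref{th:pair} to the admissible pair $(I,A)$ with all $t_i=\tan(\pi/4n)$, and use \eqref{eq:graph}. This gives \eqref{eq:cot}. By Lemma \ref{lem:ext} (i) and (iii), equality holds for all $S$ when $A=V_n(1)$ or $A=\ii V_n(-\ii)$.
\end{proof}

\section{Perturbation by sign matrices: Proof of Theorem \ref{th:sign}}

In this section we put
\[
t=\tan\frac{\pi}{4n},\qquad\kappa=\frac{1-t^2}{1+t^2}=\cos\frac{\pi}{2n}.
\]
With equal weights, Theorem \ref{th:pair} says that every admissible pair has a set $S$ with
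\begin{equation}\label{eq:psd}
(X^S)^*X^S-t^2(Y^S)^*Y^S\succeq0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:sign}]
(i) By Lemma \ref{lem:adm}, we may apply \eqref{eq:psd} to $(I+Q,I-Q)$. With $D=D_S$, it reads
\[
DQ+Q^*D+\kappa(I+Q^*Q)\succeq0.
\]
Consequently,
\[
(Q-D)^*(Q-D)\preceq(1+\kappa)(I+Q^*Q)\preceq4\cos^2\frac{\pi}{4n}\cdot I.
\]
For optimality, take the unitary matrix \eqref{eq:shift} with $\xi=\ii$. For any sign matrix $D$, the characteristic polynomial of $-DQ$ is $\lambda^n\pm\ii$. So $-DQ$ has one of $e^{\pm\ii\pi/2n}$ as an eigenvalue, and
\[
\|Q-D\|_2=\|I-DQ\|_2\ge|1+e^{\ii\pi/2n}|=2\cos\frac{\pi}{4n}.
\]

(ii) For $n=1$ we have $\max|a\pm1|\ge1$, with equality at $a=0$. Let $n\ge2$, so that $\kappa>0$, and set $B=A/\kappa$. The pair $(X,Y)=(B+I,B-I)$ is admissible by Lemma \ref{lem:adm}. With $D=D_S$, we have $X^S=B+D$ and $Y^S=B-D$. Expanding the products gives
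\begin{equation}\label{eq:ident}
(X^S)^*X^S-t^2(Y^S)^*Y^S=\frac{1+t^2}{\kappa}\Big[(A+D)^*(A+D)-\sin^2\frac{\pi}{2n}\cdot I\Big].
\end{equation}
The bound now follows from \eqref{eq:psd}.

For optimality, note that the Hermitian matrix $\ii V_n(-\ii)$ has distinct singular values. So we can choose $H=\pm\ii V_n(-\ii)$ such that $I-H$ is invertible. Define the Hermitian matrices
\[
B=(I+H)(I-H)^{-1},\qquad A=\kappa B.
\]
Then $(B+I,B-I)=(Z,HZ)$ with $Z=2(I-H)^{-1}$. Hence $Y^S(X^S)^{-1}=\ppt(H,S)$, which has norm $1/t$ for every $S$. The left-hand side of \eqref{eq:ident} is then positive semidefinite and singular. Thus $\sigma_{\min}(A+D)=\sin(\pi/2n)$ for every sign matrix $D$.
\end{proof}

\section{The principal CUR problem: Proof of Theorem \ref{th:cur}}

We first show that a matrix close to rank $k$ cannot have large order if the principal minors of its inverse are bounded by $1$.

\begin{lemma}\label{lem:size}
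Let $M\in\C^{s\times s}$ be invertible and accretive, with $s>k$. Assume that all principal minors of $M^{-1}$ have modulus at most $1$. Then
\[
\frac1s\sum_{j>k}\sigma_j(M)>\frac1e\Big(\frac{s-k}{s}\Big)^2 .
\]
\end{lemma}

\begin{proof}
Let $K=M^{-1}$, $x=(s-k)/s$ and $\mu=\frac1s\sum_{j>k}\sigma_j(M)$. Expansion in principal minors gives
\[
|\det[I+xK]|\le(1+x)^s<e^{s-k}.
\]
Since $K$ is accretive, $(I+xK)^*(I+xK)\succeq I+x^2K^*K$. With the inequality of arithmetic and geometric means, this gives
\[
|\det[I+xK]|\ge\prod_{j=1}^s\Big(1+\frac{x^2}{\sigma_j(M)^2}\Big)^{1/2}
\ge\prod_{j>k}\frac{x}{\sigma_j(M)}\ge\Big(\frac{x^2}{\mu}\Big)^{s-k}.
\]
Comparing the two bounds, we obtain $\mu>x^2/e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cur}]
(i) Since $R_S(\omega A)=\omega R_S(A)$, we may assume that $A\in\C^{n\times n}$ is accretive. Put
\[
\nu=\|A-A_k\|_*,\qquad\eta=\frac1e\Big(\frac{m+1-k}{m+1}\Big)^2.
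\]
The singular value decomposition gives $A-A_k=FG^*$ with $\|F\|_F^2=\|G\|_F^2=\nu$. For $\delta>0$, define
\[
d_i=\frac{\|F_{i,:}\|^2+\|G_{i,:}\|^2}{2\eta}+\delta,\qquad\Delta=\diag(d_1,\ldots,d_n).
\]
The matrix $\widetilde A=\Delta^{-1/2}A\Delta^{-1/2}$ is accretive. Let $S$ maximize $|\det[\widetilde A_{S,S}]|$, and put $s=|S|$ and $K=\ppt(\widetilde A,S)$.

We claim that $s\le m$. Up to a matrix of rank at most $k$, the matrix $M=\widetilde A_{S,S}$ equals $\widetilde F\widetilde G^*$, where $\widetilde F=(\Delta^{-1/2}F)_{S,:}$ and $\widetilde G=(\Delta^{-1/2}G)_{S,:}$. By Weyl's inequality,
\[
\sum_{j>k}\sigma_j(M)\le\|\widetilde F\widetilde G^*\|_*\le\frac{\|\widetilde F\|_F^2+\|\widetilde G\|_F^2}{2}\le\eta s.
\]
By Lemma \ref{lem:maxvol}, all principal minors of $M^{-1}=K_{S,S}$ have modulus at most $1$. If $s\ge m+1$, then Lemma \ref{lem:size} gives $\sum_{j>k}\sigma_j(M)>\eta s$, a contradiction. This proves the claim.

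For $i,j\notin S$ we have $R_S(A)_{ij}=\sqrt{d_id_j}\,K_{ij}$, and the other entries of $R_S(A)$ are zero. By Lemma \ref{lem:maxvol},
\[
\|R_S(A)\|_F^2=\frac12\sum_{i,j\notin S}d_id_j\big(|K_{ij}|^2+|K_{ji}|^2\big)
\le4\Big(\sum_{i=1}^nd_i\Big)^2=4\Big(\frac\nu\eta+n\delta\Big)^2.
\]
There are finitely many sets $S$, so one of them occurs for a sequence $\delta\to0$. That set satisfies $\|R_S(A)\|_F\le2\nu/\eta$, as required.

(ii) Let $n=2m$, and let $A$ be $V_n(1)$ or $\ii V_n(-\ii)$. Every principal submatrix of $V_n(\zeta)$ of order $r$ equals $V_r(\zeta)$. Let $|S|\le m$ and $r=n-|S|$. By \eqref{eq:ppt} and Lemma \ref{lem:ext} (i),
\begin{equation}\label{eq:lower}
\|R_S(A)\|_2=\|V_r(\zeta)\|_2\ge\frac{|\mathbf 1^TV_r(\zeta)\mathbf 1|}{r}=r\ge m .
\end{equation}
On the other hand, Lemma \ref{lem:ext} (iii), the bound $\cot y\le1/y$ and the convexity of $1/y$ give
\[
\|A-A_k\|_*\le\frac{2n}{\pi}\sum_{j=k+1}^n\frac{1}{j-1/2}\le\frac{2n}{\pi}\int_k^n\frac{dy}{y}=\frac{4m}{\pi}\ln\frac{2m}{k}.
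\]
Combining the two estimates proves (ii).

(iii) The empty pivot set gives $E_m(\alpha)\le1$, which is the upper bound when $\alpha=1$ or $m=1$. Otherwise, apply (i) with $k=\lfloor m/2\rfloor$ to get
\[
E_m(\alpha)\le8e\sum_{j>k}j^{-\alpha}\le\frac{8e}{\alpha-1}\,k^{1-\alpha}.
\]
For the lower bound, take $A$ and $n=2m$ as in (ii). By Lemma \ref{lem:ext} (iii), $\sigma_j(A)\le2n/j$. So the $j$-th singular value of $A/(2n^\alpha)$ is at most $n^{1-\alpha}/j\le j^{-\alpha}$. By \eqref{eq:lower}, we conclude that
\[
E_m(\alpha)\ge\frac{m}{2n^\alpha}=2^{-1-\alpha}m^{1-\alpha}.\qedhere
\]
\end{proof}

\end{document}
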